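\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\qed}{\hfill \ensuremath{\square}}
\newcommand{\pf}{\noindent {\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\zbar}{{\bar z}}
\newcommand{\hatgrad}{\widehat{\nabla}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\Gk}{\kappa}
\newcommand{\Gs}{\sigma}
\newcommand{\GO}{\Omega}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
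\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short proof that coated inclusions neutral to bulk strain fields are concentric disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coated elastic inclusion is neutral to a uniform field if the field in the surrounding matrix is the same with or without it. Kang's theorem states that, in two dimensional isotropic elasticity and under three conditions on the moduli, only concentric disks can be neutral to the bulk strain field. We give a short and self-contained proof, based on a single potential which vanishes outside the core. The proof does not use one of the three conditions, and neither of the other two can be dropped. A real-variable version of it gives the same result in higher dimensions.
\end{abstract}

\section{Introduction}

An inclusion placed in a uniformly loaded matrix usually changes the field around it. A suitable coating can cancel this change, and the coated inclusion is then said to be neutral to the field. Concentric disks and balls are the classical examples. Hashin \cite{hashin} and Hashin and Rosen \cite{HR} used them to build composites whose effective bulk moduli can be computed exactly; see \cite{milton} for the role of such assemblages in the theory of composites.

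The converse question, whether neutrality determines the shape, has been studied mostly for conductivity. In an isotropic matrix in two dimensions, a coated inclusion neutral to all uniform fields consists of concentric disks. This is due to Milton and Serkov \cite{MS} for insulating or perfectly conducting cores, and to Kang and Lee \cite{KL} for cores of finite conductivity. Kang, Lee and Sakaguchi \cite{KLS} treated three dimensions when the core conducts better than the shell. Recently Ji, Kang and Lee \cite{JKL} settled the problem in all dimensions without that restriction. For a survey of earlier work, see \cite{JKLS}.

This paper concerns the corresponding theorem for elasticity, due to Kang \cite{kang}. Let $D$ and $\GO$ be bounded domains in $\Rbb^2$ with $\ol{D} \subset \GO$. The shear modulus $\mu$ and the bulk modulus $\Gk$ take positive constant values $(\mu_c,\Gk_c)$ in the core $D$, $(\mu_s,\Gk_s)$ in the shell $S:=\GO \setminus \ol{D}$, and $(\mu_m,\Gk_m)$ in the matrix $\Rbb^2 \setminus \ol{\GO}$. A displacement $\Bu$ has the strain $\hatgrad \Bu = \frac12 (\nabla \Bu + (\nabla \Bu)^T)$ and the stress
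\beq\label{stress}
\Cbb \hatgrad \Bu = (\Gk-\mu) (\dv \Bu) \BI + 2\mu \hatgrad \Bu .
\eeq
The displacement caused by the bulk strain field is the solution to
\beq\label{main}
\begin{cases}
\dv \Cbb \hatgrad \Bu=0 & \text{in } \Rbb^2,  \\
\Bu(\Bx)- \Bx=O(|\Bx|^{-1}) & \text{as } |\Bx|\to \infty.
\end{cases}
\eeq
As usual, $\Bu \in H^1_{\rm loc}(\Rbb^2)$ and the equation holds in the sense of distributions. This includes the continuity of the displacement and of the traction across both interfaces. We call $(\GO,D)$ neutral to the bulk field if $\Bu(\Bx)=\Bx$ outside $\GO$.

We prove the following theorem.

\begin{thm}\label{thm:bulk}
Let $D$ and $\GO$ be bounded, simply connected Lipschitz domains in $\Rbb^2$ with $\ol{D} \subset \GO$, and let
\beq\label{hypo}
\mu_c \neq \mu_s \quad\text{and}\quad \Gk_m \neq \Gk_s .
\eeq
Then $(\GO, D)$ can be neutral to the bulk field only if $D$ and $\GO$ are concentric disks.
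\end{thm}

This is Theorem 1.1 of \cite{kang} without its third hypothesis $\Gk_c < 2\Gk_s+\mu_s$, whose necessity was left open there. The proof in \cite{kang} has three stages. The field in the shell is analyzed through a representation formula involving the Kelvin matrix. The field in the core is shown to be linear by means of integral identities for the complex potentials, Runge's theorem, Plemelj's formula, and uniqueness for an auxiliary Lam\'e system. The resulting over-determined problem is then referred to \cite{KL}, where it is solved by mapping the shell conformally onto an annulus.

None of these tools is needed here. We write the Lam\'e system in the whole plane as the condition that a certain $1$-form is closed, and consider its primitive $W$. This function is analytic outside the core and zero in the matrix, so it is zero in the shell. One integration by parts then shows that $\Bu$ is linear in the core. Finally, an explicit analytic function in the shell has real boundary values. It is therefore constant, and this gives the equations of the two circles.

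The ingredients have the following sources. In the shell, $W$ is the first Kolosov--Muskhelishvili potential \cite{musk}, up to a constant factor and a linear term. The way it is extended to the other phases amounts to adding a multiple of the null Lagrangian $\det \nabla \Bu$ to the energy, as in the translation method for composites \cite{AK, GK, milton}. The last step, including the choice of the center, is a complex form of the angular derivative argument of \cite[Section 4]{KLS}. Our contribution is the use of $W$ across both interfaces, together with the identity \eqref{key}, whose integrand is positive definite for all values of the moduli.

In section \ref{sec:shell} we construct $W$. In section \ref{sec:bulk} we complete the proof of Theorem \ref{thm:bulk} and discuss its hypotheses. Section \ref{sec:higher}, which is not needed for that proof, gives the extension to three dimensions asked for in \cite{kang}.

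\section{The solution in the shell}\label{sec:shell}

In this section and the next, $D$ and $\GO$ are as in Theorem \ref{thm:bulk}. Their boundaries are Jordan curves of zero area, and $S$, $\Rbb^2 \setminus \ol{D}$ and $\Rbb^2 \setminus \ol{\GO}$ are connected. Boundary values are understood as traces. We put $z=x_1+ix_2$ and $U=u_1+iu_2$, and write $f_z=\frac12(\p_1-i\p_2)f$ and $f_\zbar=\frac12(\p_1+i\p_2)f$. By Weyl's lemma, an $H^1_{\rm loc}$ function with $f_\zbar=0$ almost everywhere in an open set is analytic there. Let
\beq\label{acas}
a_c := \frac{\Gk_m+\mu_s}{\Gk_c+\mu_s}, \qquad a_s := \frac{\Gk_m+\mu_s}{\Gk_s+\mu_s}.
\eeq

\begin{prop}\label{prop:shell}
If $(\GO,D)$ is neutral to the bulk field, then there is $W \in H^1(\Rbb^2)$ which vanishes outside $\ol{D}$ and satisfies
\beq\label{W}
W_z = \Gk \re U_z + \mu_s U_z - (\Gk_m+\mu_s), \qquad W_\zbar = (\mu_s-\mu) U_\zbar \qquad \text{in } \Rbb^2 .
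\eeq
In particular, $U_z=a_s$ in $S$.
\end{prop}

\pf
By \eqref{stress}, the stress $\Gs=\Cbb \hatgrad \Bu$ satisfies
$$
\Gs_{11}+\Gs_{22} = 4\Gk \re U_z, \qquad \Gs_{11}-\Gs_{22}+2i\Gs_{12} = 4\mu U_\zbar .
$$
Since $(\dv \Gs)_1+i(\dv \Gs)_2 = (\Gs_{11}+\Gs_{22})_\zbar + (\Gs_{11}-\Gs_{22}+2i\Gs_{12})_z$, the Lam\'e system reads
\beq\label{lame}
(\Gk \re U_z)_\zbar + (\mu U_\zbar)_z = 0
\eeq
in the sense of distributions on $\Rbb^2$. Denote the right-hand sides in \eqref{W} by $P$ and $Q$. Because $\mu_s$ is a constant, $P_\zbar - Q_z$ equals the left-hand side of \eqref{lame}. So the form $P\,dz+Q\,d\zbar$, whose coefficients are in $L^2_{\rm loc}$, is closed in the whole plane. By the Poincar\'e lemma it equals $dW$ for some $W \in H^1_{\rm loc}(\Rbb^2)$, and this is \eqref{W}.

In the matrix $U=z$, so $P=Q=0$ there, and we choose the additive constant so that $W=0$ in the matrix. In the shell $\mu=\mu_s$, so $Q=0$ there as well. Thus $W$ is analytic in the connected set $\Rbb^2 \setminus \ol{D}$, and it vanishes in this set by the identity theorem. In particular $P=0$ in $S$, which means that $\im U_z=0$ and $\re U_z=a_s$. \qed

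\section{Inclusions neutral to the bulk field}\label{sec:bulk}

\subsection{The solution in the core}

\begin{prop}\label{prop:core}
If $(\GO,D)$ is neutral to the bulk field and $\mu_c \neq \mu_s$, then $U=a_c z+b$ in $D$ for some complex constant $b$.
\end{prop}

\pf
Let $V=U-a_c z$, and write $V_z=p+iq$ with $p$ and $q$ real. In $D$, \eqref{W} becomes
\beq\label{WD}
W_z = (\Gk_c+\mu_s) p + i \mu_s q, \qquad W_\zbar = (\mu_s-\mu_c) V_\zbar .
\eeq
Hence $\varphi:=W+(\mu_c-\mu_s)V$ is analytic in $D$, and
$$
\varphi' = (\Gk_c+\mu_c) p + i \mu_c q \in L^2(D).
$$
Since $(\ol{\varphi'})_z=0$, integration by parts gives $\int_D w_z \ol{\varphi'} \, d\Bx=0$ for $w \in C_c^\infty(D)$, and by density for $w \in H^1_0(D)$. The function $W$ vanishes outside the Lipschitz domain $D$, so it belongs to $H^1_0(D)$. Therefore
\beq\label{key}
0 = \re \int_D W_z \, \ol{\varphi'} \, d\Bx = \int_D \left[ (\Gk_c+\mu_s)(\Gk_c+\mu_c)\, p^2 + \mu_s\mu_c\, q^2 \right] d\Bx .
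\eeq
So $p=q=0$, and $V_z=W_z=0$ in $D$. Now $\ol{W}$ is an entire function with compact support, so $W=0$. As $\mu_c \neq \mu_s$, \eqref{WD} gives $V_\zbar=0$ in $D$. Thus $V$ is constant in $D$. \qed

\subsection{Proof of Theorem \ref{thm:bulk}}\label{sec:proof}

Let $(\GO,D)$ be neutral to the bulk field. Then $U-z$ has compact support, so the integral of $(U-z)_z$ is zero. By Propositions \ref{prop:shell} and \ref{prop:core}, this says that
\beq\label{area}
(a_c-1)|D| + (a_s-1)|S| = 0 .
\eeq
We have $a_s \neq 1$ since $\Gk_m \neq \Gk_s$, and hence $a_c \neq 1$. Move the origin to $z_0=b/(1-a_c)$, that is, replace $U(z)$ by $U(z+z_0)-z_0$ and translate the domains. Then $U=a_c z$ in $D$, while still $U_z=a_s$ in $S$ and $U=z$ outside $\GO$.

The function
$$
F := z\, \ol{(U-a_s z)}
$$
belongs to $H^1(S)$ and is analytic in $S$. Its boundary values are
\beq\label{F}
F=(1-a_s)|z|^2 \quad\text{on } \p\GO, \qquad F=(a_c-a_s)|z|^2 \quad\text{on } \p D .
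\eeq
So $\im F$ is a harmonic function in $H^1_0(S)$, and hence is zero. Being real and analytic in the connected set $S$, $F$ is a constant $c$.

Since $a_s \neq 1$, the first identity in \eqref{F} shows that $c \neq 0$ and that $|z|$ is constant on $\p\GO$. The second then shows that $a_c \neq a_s$ and that $|z|$ is constant on $\p D$. A bounded domain whose boundary lies on a circle is the disk enclosed by that circle. So $D$ and $\GO$ are disks centered at the origin. \qed

\subsection{Remarks on the hypotheses}

The identity \eqref{area} can be written as
\beq\label{HR}
\frac{|\GO|}{\Gk_m+\mu_s} = \frac{|D|}{\Gk_c+\mu_s} + \frac{|S|}{\Gk_s+\mu_s},
\eeq
which is the formula of \cite{HR} for the effective bulk modulus of coated disks. For comparison with \cite{kang}, we note that $\dv \Bu = 2a_s = 2+2(\Gk_m-\Gk_s)/(\Gk_s+\mu_s)$ in the shell. In (2.17) of the arXiv version of \cite{kang} the last term has the opposite sign, and the threshold $2\Gk_s+\mu_s$ is computed from that value. The sign obtained here is the one consistent with \eqref{HR}.

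Neither condition in \eqref{hypo} can be omitted. If $\Gk_c=\Gk_s=\Gk_m$, then $\Bu(\Bx)=\Bx$ solves \eqref{main} for all shapes and all shear moduli. If $\mu_c=\mu_s$, then confocal ellipses can be neutral (compare \cite{GK}). To see this, take $\Gk_c \neq \Gk_s$ and define $\Gk_m$ by \eqref{HR}, so that $\Gk_m \neq \Gk_s$. Let $\chi(A)$ be the characteristic function of a set $A$, let $N_A=\frac{1}{2\pi}\log|\cdot| * \chi(A)$, and put
$$
\Bu = \Bx + 2 \nabla \big( (a_s-1) N_\GO + (a_c-a_s) N_D \big).
$$
For confocal ellipses it is classical that $N_\GO/|\GO|=N_D/|D|$ outside $\GO$ (see \cite[Section 2]{JKL}), so $\Bu=\Bx$ there by \eqref{area}. Moreover, $U_z=a_c$ in $D$ and $U_z=a_s$ in $S$. Thus both right-hand sides in \eqref{W} vanish identically, and \eqref{lame} holds.

\section{An extension to higher dimensions}\label{sec:higher}

For a vector field $\Bu$ in $\Rbb^d$, $d \ge 2$, let $\nabla\Bu=(\p_j u_i)$ and
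$$
\BE = \hatgrad \Bu - \tfrac1d (\dv \Bu) \BI, \qquad \BR = \nabla \Bu - \hatgrad \Bu .
$$
The stress is $\Cbb \hatgrad \Bu = \Gk (\dv \Bu) \BI + 2\mu \BE$, which agrees with \eqref{stress} when $d=2$.

\begin{thm}\label{thm:higher}
Let $D$ and $\GO$ be bounded Lipschitz domains in $\Rbb^d$ such that $\ol{D} \subset \GO$ and $S=\GO \setminus \ol{D}$ is connected, and assume \eqref{hypo}. If $\Bu \in H^1_{\rm loc}(\Rbb^d)$ satisfies $\dv \Cbb \hatgrad \Bu=0$ in $\Rbb^d$ and $\Bu=\Bx$ outside $\GO$, then $D$ and $\GO$ are concentric balls.
\end{thm}

The energy identity and the last step below follow \cite{KLS}. The Fourier inequality is of the kind used by Tartar \cite{tartar} for divergence-free fields.

\medskip

\pf
Let $\nu=2\mu_s(d-1)/d$, and define $a_c$ and $a_s$ by \eqref{acas} with $\nu$ in place of $\mu_s$. The field $(\dv \Bu)\BI-(\nabla \Bu)^T$ is divergence-free. Adding $2\mu_s$ times this field to the stress and subtracting a constant, we find that $\dv \BT=0$ in $\Rbb^d$, where
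$$
\BT := t\, \BI + 2\mu_s \BR + 2(\mu-\mu_s)\BE, \qquad t := (\Gk+\nu) \dv \Bu - d(\Gk_m+\nu).
$$

{\sl The shell}. In $\Rbb^d \setminus \ol{D}$ the last term of $\BT$ is zero, so $\nabla t+2\mu_s \dv \BR=0$. As $\BR$ is antisymmetric, $\Delta t=0$ there. Since $t=0$ in the matrix and $S$ is connected, $t=0$ in $\Rbb^d \setminus \ol{D}$. It follows that $\Delta \Bu - \nabla \dv \Bu = 2\dv \BR=0$ in this set. So $\BR$ is also harmonic there, and it vanishes for the same reason. Thus $\BT=0$ outside $\ol{D}$, and in $S$ we have $\dv \Bu=d\, a_s$, $\BR=0$ and $\Delta \Bu=0$.

{\sl The core}. Let $m=\mu_s-\mu_c$, $\BG=\chi(D)\BE$ and $\Bv=\Bu-a_c\Bx$. Then $\BT=t\,\BI+2\mu_s\BR-2m\BG$, and $t=(\Gk_c+\nu)\dv \Bv$ in $D$. Testing $\dv \BT=0$ with $\Bv$ gives, with norms in $L^2(\Rbb^d)$,
\beq\label{energy}
\frac{\|t\|^2}{\Gk_c+\nu} + 2\mu_s \|\BR\|^2 = 2m \|\BG\|^2 .
\eeq
If $m<0$, this forces $\BG=0$. Suppose that $m>0$. Take Fourier transforms at $\xi \neq 0$, and use an orthonormal basis whose first vector is $\xi/|\xi|$. The equation $\dv \BT=0$ becomes
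$$
2m \widehat{G}_{11}=\widehat{t}, \qquad 2m \widehat{G}_{j1}=2\mu_s \widehat{R}_{j1} \quad (j \ge 2).
$$
We have $\widehat{R}_{jk}=0$ for $j,k \ge 2$, because $\BR$ is the antisymmetric gradient of the compactly supported field $\Bu-\Bx$. Since $\widehat{\BG}$ is symmetric and trace-free, the Cauchy--Schwarz inequality gives $|\widehat{\BG}|^2 \ge \frac{d}{d-1}|\widehat{G}_{11}|^2+2\sum_{j \ge 2}|\widehat{G}_{j1}|^2$. Now $\frac{d}{d-1}=\frac{2\mu_s}{\nu}$, so Plancherel's theorem and \eqref{energy} yield
$$
4m^2 \|\BG\|^2 \ge 2\mu_s \left( \frac{\|t\|^2}{\nu} + 2\mu_s \|\BR\|^2 \right) \ge 4\mu_s m \|\BG\|^2 .
$$
As $0<m<\mu_s$, we again get $\BG=0$. In both cases \eqref{energy} shows that $t=0$ and $\BR=0$. So $\nabla \Bv=0$ in $D$, that is, $\Bu=a_c\Bx+\Bb$ there.

{\sl The shape}. Integrating $\dv(\Bu-\Bx)$ gives \eqref{area}, so we may assume that $\Bb=0$ as in subsection \ref{sec:proof}. Each function $x_iu_j-x_ju_i$ is harmonic in $S$ and has zero trace, so it vanishes. Hence $\Bu=(a_s+f)\Bx$ in the connected set $S \setminus \{0\}$ for a smooth scalar function $f$. There $\BR=0$ says that $\nabla f$ is parallel to $\Bx$, and $\dv \Bu=d\,a_s$ says that $\Bx \cdot \nabla f=-d\, f$. So $|\Bx|^d f$ is a constant $c$. Taking traces, we get $(1-a_s)|\Bx|^d=c$ on $\p\GO$ and $(a_c-a_s)|\Bx|^d=c$ on $\p D$, and we conclude as in subsection \ref{sec:proof}. \qed

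\section*{Conclusion}

We have derived the characterization of concentric disks by neutrality to the bulk field from the identity theorem, one integration by parts, and uniqueness for the Dirichlet problem for the Laplacian. Only the conditions $\mu_c \neq \mu_s$ and $\Gk_m \neq \Gk_s$ are needed, and the same conditions suffice in higher dimensions. The argument uses the fact that the applied strain has no shear part, since this is what makes $W$ analytic across $\p\GO$. It therefore does not decide the question, raised in \cite{kang}, of whether a coated inclusion can be neutral to a shear field.

\end{document}
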